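\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fg}{\mathfrak g}
\newcommand{\dg}{\dot{\mathfrak g}}
\newcommand{\fh}{\dot{\mathfrak h}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dD}{\dot{\Delta}}
\newcommand{\dQ}{\dot{Q}}
\newcommand{\drho}{\dot{\rho}}
\newcommand{\hv}{h^{\vee}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Ree}{Re}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
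\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\begin{document}

\title[Vacuum modules of length two]{On vacuum modules of length two and simplicity of minimal $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-negative integer levels at which the vacuum module over an affine Lie superalgebra has length two are determined. This settles all cases of the length problem left open by Gorelik and Kac, and completes the classification of simple universal minimal $W$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find all $k$ for which the universal minimal $W$-algebra $W^k_{\min}(\dg)$ of~\cite{KW} is simple. The input is a simple basic Lie superalgebra $\dg$ over $\CC$ (possibly a Lie algebra) with root system $\dD$, and an even root $\theta$ which defines a minimal grading. With the invariant form normalized by $(\theta,\theta)=2$, minimality says that
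\begin{equation}\label{minimal}
(\alpha,\theta)\in\{0,\pm1\}\quad\text{for all }\alpha\in\dD\setminus\{\pm\theta\}.
\end{equation}
We write $2\hv$ for the Casimir eigenvalue on $\dg$, $\fg$ for the affinization of $\dg$, and $V^k$ for the vacuum $\fg$-module of level $k$. The names $\fsl(m|n)$, $\osp(m|n)$, $\spo(m|n)$ indicate that $\theta$ is a root of $\fsl_m$, $\fso_m$, $\mathfrak{sp}_m$ respectively. The even roots of $D(2|1,a)$ have square lengths $2$, $-\frac{2}{1+a}$, $-\frac{2a}{1+a}$. Put
$$\kappa:=k+\hv,\qquad
\dD_{\kappa}:=\Bigl\{\alpha\in\dD_{\bar0}\ \Big|\ \frac{\kappa}{(\alpha,\alpha)}\in\QQ_{>0}\Bigr\}.$$

At the critical level $\kappa=0$ the module $V^k$ has infinite length and $W^k_{\min}(\dg)$ is not simple \cite[1.4, 4.1]{GK3}. For $\kappa\neq0$, Gorelik and Kac \cite[Theorem 9.1.2]{GK1} showed that $W^k_{\min}(\dg)$ is simple in exactly two situations:
\begin{itemize}
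\item $V^k$ is irreducible;
\item $k\in\ZZ_{\ge0}$ and $V^k$ has length two.
\end{itemize}
The first situation is fully described in~\cite{GK1} and by Hoyt and Reif~\cite{HR}. If $\dg$ has positive defect, it occurs precisely when $\dD_\kappa=\emptyset$.

The second situation is the subject of~\cite{GK3}. There the pair $(\dg,\theta)$ is said to be of unitary type if $\pm\theta$ are the only even roots of positive square length. For such pairs, $V^k$ is shown to have length two when $k\geq\frac52-2\hv$ \cite[Theorem 1.2]{GK3}. For a number of other pairs and levels the length is shown to exceed two \cite[Theorem 1.3]{GK3}. Four groups of cases, each of them infinite, are listed as open in \cite[1.5]{GK3}.

We decide all of them. For every pair $(\dg,\theta)$ and every $k\in\ZZ_{\ge0}$,
\begin{equation}\label{main}
V^k\text{ has length two}\quad\Longleftrightarrow\quad\dD_\kappa=\{\pm\theta\}.
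\end{equation}
The condition on the right means that $k>-\hv$ and that $\dg$ occurs in the following table, where $m\ge0$ and, for $G(3)$ and $F(4)$, $\theta$ is a root of the factor $\fsl_2$ of $\dg_{\bar0}$.
$$
\begin{array}{|l|c|c|c|}
\hline
\dg&\hv&\text{sufficient, by \cite{GK3}}&\text{necessary and sufficient}\\
\hline\hline
\fsl(2|m),\ m\ne2&2-m&k\ge2m-1&k\ge m-1\\
\spo(2|m)&2-m/2&k\ge m-1&k\ge\lfloor m/2\rfloor-1\\
\psl(2|2)&0&k\ge3&k\ge1\\
D(2|1,a),\ a\notin\QQ_{<0}&0&k\ge3\ \text{ (unitary type)}&k\ge1\\
G(3)&-3/2&k\ge6&k\ge2\\
F(4)&-2&k\ge7&k\ge3\\
\hline
\end{array}
$$
The table includes $D(2|1,a)$ with negative irrational $a$, which is not of unitary type.

For defect zero the simplicity of $W^k_{\min}(\dg)$ is decided in~\cite{GK1},~\cite{GK3}. For the remaining superalgebras, (\ref{main}) and the results quoted above give the full answer.

\begin{cor}\label{corW}
Let $\dg$ have positive defect and let $k\in\CC\setminus\{-\hv\}$. Then $W^k_{\min}(\dg)$ is simple if and only if either $\dD_\kappa=\emptyset$, or $\dD_\kappa=\{\pm\theta\}$ and $k\in\ZZ_{\ge0}$.
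\end{cor}

\begin{cor}\label{corSC}
Consider the vacuum module of central charge $c$ over a superconformal algebra.
\begin{enumerate}
\item For $N=2$ and $c\ne3$, it is reducible exactly when $\frac{3-c}{6}\in\QQ_{>0}\setminus\ZZ$.
\item For $N=3$, it is reducible exactly when $c\in\QQ\setminus\{-3,-9,-15,\dots\}$.
\item For $N=4$ and $c\neq-6$, it is reducible exactly when $c\in\QQ\setminus\{-12,-18,-24,\dots\}$.
\item For big $N=4$ with parameter $a$, it is reducible exactly when $c=0$, or $-\frac c6\in\QQ_{>0}\setminus\ZZ$, or one of $(1+a)c$, $(1+a^{-1})c$ lies in $\QQ_{>0}$.
\end{enumerate}
\end{cor}
\begin{proof}
In the four cases take $\dg=\fsl(2|1)$, $\spo(2|3)$, $\psl(2|2)$, $D(2|1,a)$, and define $k$ by $c=-6k-3$, $-6k-3$, $-6k-6$, $-6k$ respectively. If $\kappa\ne0$, the module is irreducible just when $W^k_{\min}(\dg)$ is simple (\cite[Section 8]{KW}, \cite[1.1]{GK3}), so Corollary~\ref{corW} applies. In the second and fourth cases $\kappa=0$ gives $c=0$, and then the module has a trivial quotient.
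\end{proof}

These lists should be compared with \cite[Corollary 1.1]{GK3}. Besides deciding values left open there, they record the irreducibility at all large integer levels, which follows from \cite[Theorem 1.2]{GK3} but is omitted from that corollary for $N\geq 3$.

The two directions of~(\ref{main}) are our main theorems.

\begin{thm}\label{thmA}
Let $k\in\ZZ_{\ge0}$. If $\dD_\kappa=\{\pm\theta\}$, then $V^k$ has length two. In particular, this holds for all pairs of unitary type and all $k\in\ZZ_{\geq 0}$ with $k>-\hv$.
\end{thm}

\begin{thm}\label{thmB}
Let $k\in\ZZ_{\ge0}$. If $\dD_\kappa\neq\{\pm\theta\}$, then $V^k$ has length greater than two.
\end{thm}

\subsection{}
Two cases of Theorem~\ref{thmB} are known and will be quoted: the critical level, and defect zero (\cite[Theorem 9.1.2]{GK1}, \cite[Theorem 1.3(i)]{GK3}). The rest is deduced from the vacuum determinant formula of~\cite{GK1}.

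The idea of testing the length against the Jantzen sum formula is due to Gorelik and Kac \cite[Section 5]{GK3}. They use it, together with the Kac--Wakimoto character formula, to obtain necessary conditions when $\hv\ge0$. Their sufficient condition comes from a different argument, a Casimir estimate on the $\fg_{\bar0}$-constituents of $V^k$.

The new step here is a closed form of the Jantzen sum as a meromorphic function (Section~\ref{sumsect}). It comes from a heat equation for the Adams operations on $\dg$, twisted by the Casimir operator; a twist of this kind is familiar from the Rosso--Jones formula~\cite{RJ}. The closed form gives both theorems, and no character formula is needed as input. For Theorem~\ref{thmA} we show that a finite error term vanishes (Section~\ref{sectA}). For Theorem~\ref{thmB} we exhibit a pole along an odd root which is incompatible with integrability (Section~\ref{sectB}). Poles along odd roots were used in~\cite{GK2} to prove character formulas.

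\subsection{}
No case of the simplicity problem for $W^k_{\min}(\dg)$ remains open. The two central charges excluded in Corollary~\ref{corSC} correspond to the critical level, where the passage from $W$-algebras to superconformal algebras is not available. We do not treat them.

\section{Preliminaries}

For the root systems of basic Lie superalgebras we refer to~\cite{K}. From now on $k\in\ZZ_{\ge0}$ and $\kappa\ne0$.

\subsection{Notation}
Let $\fh$ be a Cartan subalgebra of $\dg$, except for $\fsl(m|n)$ and $\psl(n|n)$. In these cases $\fh$ will be the diagonal subalgebra of $\fgl(m|n)$ (with $m=n$ for $\psl(n|n)$), and the tensor powers of $\dg$ are regarded as $\fgl(m|n)$-modules. We identify $\fh$ with $\fh^*$ by the form. With this convention all root spaces are one-dimensional, and parity is a homomorphism $p$ on the root lattice $\dQ$. Moreover, the only roots proportional to an isotropic root $\beta$ are $\pm\beta$.

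We set $\sigma(\alpha):=(-1)^{p(\alpha)}$, and let $l$ be the dimension of the zero weight space of $\dg$. For a non-isotropic root $\alpha$, even or odd, let $s_\alpha$ be the reflection and
$$\alpha^\vee:=\frac{2\alpha}{(\alpha,\alpha)},\qquad\kappa_\alpha:=\frac{2\kappa}{(\alpha,\alpha)}.$$
Fix a positive system $\dD^+$ containing all $\alpha$ with $(\alpha,\theta)>0$, and let $\drho:=\frac12\sum_{\alpha\in\dD^+}\sigma(\alpha)\alpha$. Then $\theta$ is the highest root, so $(\drho,\theta)=\hv-1$. In particular $\kappa\in\frac12\ZZ$.

\subsection{Supercharacters}
The weights of $V^k$ have the form $k\Lambda_0+\mu-n\delta$ with $\mu\in\dQ$, $n\in\ZZ_{\ge0}$. For a graded subquotient $M$ of $V^k$ put
$$\sch M:=\sum_{\mu,n}\sdim M_{k\Lambda_0+\mu-n\delta}\;e^\mu q^n .$$
The sign of a non-zero coefficient is $(-1)^{p(\mu)}$, so nothing cancels in a sum of such series. We have $\sch V^k=\Pi^{-1}$, and the affine denominator is $D\Pi$, where
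$$D:=\prod_{\alpha\in\dD^+}(e^{\alpha/2}-e^{-\alpha/2})^{\sigma(\alpha)},\qquad
\Pi:=\prod_{n\ge1}\Bigl((1-q^n)^l\prod_{\alpha\in\dD}(1-q^ne^\alpha)^{\sigma(\alpha)}\Bigr).$$

We also view $e^\mu=e^{(\mu,x)}$ and $q=e^{-\tau}$ as functions on
$$X:=\{(x,\tau)\in\fh\times\CC\mid\Ree\tau>0\}.$$
Then $D$ and $\Pi$ are meromorphic on $X$. Each $\sch M$ converges absolutely on the convex domain
$$U:=\{(x,\tau)\in X\mid |qe^\alpha|<1\text{ for all }\alpha\in\dD\}.$$

The reflection $s_0$ in the root $\alpha_0:=\delta-\theta$ acts on expressions of level $\ell$ by
$$(S_\ell f)(x,\tau):=e^{\ell((\theta,x)-\tau)}f(s_\theta x+\tau\theta,\tau).$$
On formal series $S_k$ acts monomial by monomial. Note that $S_{\ell+\ell'}(ff')=S_\ell f\cdot S_{\ell'}f'$. We will need the standard identity
\begin{equation}\label{skew}
S_{\hv}(D\Pi)=-D\Pi .
\end{equation}
To see it, note that by~(\ref{minimal}) the $s_0$-invariant function $(\,\cdot\,,\Lambda_0+\frac\theta2)$ is non-negative on the positive roots of $\fg$. Among them it vanishes only on $\alpha_0$ and on the roots of $\dg$ orthogonal to $\theta$. So $s_0$ permutes the positive roots other than $\alpha_0$, while $(\hv\Lambda_0+\drho,\alpha_0)=1$.

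\subsection{Jantzen filtration}
Let $V^k=\cJ^0\supset\cJ^1\supset\cdots$ be the Jantzen filtration obtained by varying the level (\cite{J}, \cite[Section 2]{GK1}). Here $\cJ^1$ is the maximal proper submodule, and each $\cJ^i/\cJ^{i+1}$ carries a non-degenerate contravariant form for which distinct weight spaces are orthogonal. Put $L:=V^k/\cJ^1$ and
\begin{equation}\label{chi}
\chi:=\sch V^k-\sum_{i\ge1}\sch\cJ^i=\sch L-\sum_{i\ge2}\sch\cJ^i .
\end{equation}

For $r\ge1$ let
$$\psi_r:=l+\sum_{\alpha\in\dD}\sigma(\alpha)e^{r\alpha}.$$
For a series $f=\sum f_\mu e^\mu$, denote by $[f]_\omega$ the sum of its terms with $(\mu,\mu)-(\drho,\drho)=\omega$. Expanding $D$ in powers of $e^{-\alpha}$, $\alpha\in\dD^+$, we have the sum formula of Gorelik and Kac:
\begin{equation}\label{GKsum}
D\Pi\sum_{i\ge1}\sch\cJ^i=\sum_{r,s\ge1}q^{rs}\,[D\psi_r]_{2\kappa rs}.
\end{equation}
It is a consequence of the determinant formula stated in \cite[Section 1]{GK1}, which applies to all our $\fg$, including the affinization of $\psl(n|n)$. In \cite[5.3.1]{GK3} it is written for characters, as a sum over $r\ge1$ and the roots $\gamma=s\delta-\alpha$ with $\alpha\in\dD\cup\{0\}$. The substitution $e^\mu\mapsto(-1)^{p(\mu)}e^\mu$, $\mu\in\dQ$, turns that version into~(\ref{GKsum}).

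In the next proposition, the implication (a)$\Rightarrow$(b) is \cite[Corollary 5.3.3]{GK3}.

\begin{prop}\label{crit}
The following are equivalent:
\begin{enumerate}
\item[(a)] $V^k$ has length two;
\item[(b)] $\cJ^2=0$;
\item[(c)] the formal series $\chi$ is $S_k$-invariant.
\end{enumerate}
\end{prop}
\begin{proof}
First, \emph{the set of weights of a non-zero submodule of $V^k$ is never $s_0$-stable}. Indeed, $e_\theta t^{-1}$ acts injectively on $V^k$, so this set contains $\lambda-j\alpha_0$ for some $\lambda$ and all $j\ge0$. But $s_0\lambda+j\alpha_0$ is not a weight of $V^k$ for large $j$.

Let $v:=(e_\theta t^{-1})^{k+1}|0\rangle$ and let $M$ be the submodule generated by $v$. By~(\ref{minimal}), $v$ spans its weight space. At level $k'$ its Shapovalov norm is a non-zero multiple of $k'(k'-1)\cdots(k'-k)$. Hence $v\in\cJ^1\setminus\cJ^2$, and (a) implies (b).

The root vectors for $\pm\alpha_0$ act locally nilpotently on $V^k/M$, so $\sch L$ and $\sch(\cJ^1/M)$ are $S_k$-invariant. By~(\ref{chi}), (c) is equivalent to the invariance of $\sum_{i\ge2}\sch\cJ^i$. The support of this sum is the set of weights of $\cJ^2$. By the first paragraph, (b) and (c) are equivalent.

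Finally, assume (b), so that $\cJ^1$ has a non-degenerate contravariant form. The submodule $M^\perp\subset\cJ^1$ has the same weights as $\cJ^1/M$. It is therefore zero by the first paragraph, and $\cJ^1=M$. A proper submodule of $M$ has no vector of the weight of $v$. It is thus orthogonal to $v$, hence to $M$, hence is zero. This proves (a).
\end{proof}

\section{Summation of the Jantzen formula}\label{sumsect}

In this section we assume that the form is real on $\dQ$. This excludes only $D(2|1,a)$ with $a\notin\RR$.

\subsection{Casimir components}
Let $\zeta$ be the cyclic permutation of the factors of $\dg^{\otimes r}$, taken with the sign rule. The supertrace of $\zeta e^x$ on $\dg^{\otimes r}$ equals $\psi_r(x)$. Let $\psi_{r,\omega}(x)$ be its supertrace on the generalized $\omega$-eigenspace of the Casimir element. Then $\psi_r=\sum_\omega\psi_{r,\omega}$, a finite sum over real $\omega$.

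Since $\zeta$ has finite order and is a module endomorphism, $\psi_{r,\omega}$ is a linear combination of supercharacters of simple modules with Casimir eigenvalue $\omega$. Expanding these in Verma supercharacters, we get $[D\psi_r]_\omega=D\psi_{r,\omega}$. The same argument for the trivial module gives $[D]_0=D$. Let $\cL$ be the shifted Laplace operator on $\fh$ given by $\cL e^\mu=((\mu,\mu)-(\drho,\drho))e^\mu$. We obtain identities of meromorphic functions
\begin{equation}\label{eigen}
\cL D=0,\qquad\cL(D\psi_{r,\omega})=\omega D\psi_{r,\omega}.
\end{equation}

Formula~(\ref{GKsum}) now reads
\begin{equation}\label{Phi}
\chi=\frac{1-\Phi}{\Pi},\qquad\text{where }\ \Phi:=\sum_{r,s\ge1}q^{rs}\psi_{r,2\kappa rs}.
\end{equation}
The absolute values of the coefficients of $\psi_{r,\omega}$ add up to at most $(\dim\dg)^r$, and its exponents are sums of at most $r$ roots. So $\Phi$ and $\chi$ converge absolutely on
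$$U_0:=\{(x,\tau)\in X\mid |qe^\alpha|<(\dim\dg)^{-1}\text{ for all }\alpha\in\dD\}\subset U.$$
We put $\Psi:=D(1-\Phi)=D\Pi\chi$.

\subsection{Shifts of the denominator}\label{shifts}
For a non-isotropic root $\alpha$ let $B_\alpha:=\{\beta\in\dD\mid(\beta,\alpha^\vee)>0\}$, and set
$$n_\alpha:=\frac12\sum_{\beta\in B_\alpha}\sigma(\beta)(\beta,\alpha^\vee),\qquad
g_\alpha(y):=\prod_{\beta\in B_\alpha}\Bigl(\frac{1-y^{(\beta,\alpha^\vee)}e^{-\beta}}{1-e^{-\beta}}\Bigr)^{\sigma(\beta)}.$$
The numbers $(\beta,\alpha^\vee)$ are integers, $n_{-\alpha}=n_\alpha\in\frac12\ZZ$, and $n_\theta=(\drho,\theta)=\hv-1$. From the definition of $D$,
\begin{equation}\label{shift}
D(x+z\alpha^\vee)=e^{n_\alpha z}g_\alpha(e^{-z})D(x).
\end{equation}
Write $g_\alpha(y)=\sum_{j\ge0}g_{\alpha,j}y^j$, and let $g_{\alpha,j}:=0$ for $j\in\RR\setminus\ZZ_{\ge0}$. The coefficients $g_{\alpha,j}$ lie in the ring $\cA$ obtained from $\CC[\dQ]$ by inverting $1-e^\beta$ for the even roots $\beta$.

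The map $\beta\mapsto-s_\alpha\beta$ is an involution of $B_\alpha$. It preserves $\sigma(\beta)$ and $(\beta,\alpha^\vee)$, and its fixed points are the roots which are positive multiples of $\alpha$. Hence $D(s_\alpha x)=\eta_\alpha D(x)$ with $\eta_\alpha:=(-1)^{|B_\alpha|}$, and for even $\alpha$ we have
\begin{equation}\label{signs}
\begin{array}{lll}
\eta_\alpha=-1,&n_\alpha\in\ZZ&\text{if }\alpha/2\notin\dD,\\
\eta_\alpha=\eta_{\alpha/2}=1,\ &n_\alpha\in\frac12+\ZZ\ &\text{if }\alpha/2\in\dD.
\end{array}
\end{equation}
In the second case $(\alpha/2)^\vee=2\alpha^\vee$, $n_{\alpha/2}=2n_\alpha$ and $\kappa_{\alpha/2}=4\kappa_\alpha$.

\begin{prop}\label{coef}
For all $r,s\in\ZZ_{\ge1}$,
$$\psi_{r,2\kappa rs}=\sum_{\alpha:\ \kappa_\alpha>0}\sigma(\alpha)e^{r\alpha}g_{\alpha,\,n_\alpha+r-s\kappa_\alpha}+F_{r,s},$$
where
\begin{equation}\label{Frs}
F_{r,s}:=\sum_{\alpha:\ \kappa_\alpha<0}\sigma(\alpha)e^{r\alpha}g_{-\alpha,\,n_\alpha-r-s|\kappa_\alpha|}
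\end{equation}
and both sums run over non-isotropic roots. Only finitely many $F_{r,s}$ are non-zero, and
\begin{equation}\label{Feigen}
\cL(DF_{r,s})=2\kappa rs\,DF_{r,s}.
\end{equation}
\end{prop}
\begin{proof}
Fix $r$. For $\alpha\in\dD$ put
$$G_\alpha(t,x):=\exp\Bigl(r(\alpha,x)+\frac{r(\alpha,\alpha)}{2\kappa}\,t\Bigr)\,D\Bigl(x+\frac{t}{\kappa}\alpha\Bigr).$$
We have $\cL\circ e^{r\alpha}=e^{r\alpha}\circ(\cL+2r\partial_\alpha+r^2(\alpha,\alpha))$ and $\cL D=0$. So $G_\alpha$ solves the heat equation
\begin{equation}\label{heat}
\cL G=2\kappa r\,\partial_tG .
\end{equation}
It follows that
\begin{equation}\label{twist}
\sum_\omega e^{\omega t/(2\kappa r)}D\psi_{r,\omega}=lD+\sum_{\alpha\in\dD}\sigma(\alpha)G_\alpha .
\end{equation}
Indeed, by~(\ref{eigen}) both sides solve~(\ref{heat}), and they agree at $t=0$. Hence they have the same Taylor series in $t$ near a generic $x$, and both are meromorphic.

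We now expand each $G_\alpha/D$ in exponentials of $t$, for generic $x$ and $\Ree t\gg0$. For non-isotropic $\alpha$ we have $\alpha/\kappa=\alpha^\vee/\kappa_\alpha$, so~(\ref{shift}) gives
$$\frac{G_\alpha}{D}=\begin{cases}
e^{r\alpha}\sum_{j\geq 0} g_{\alpha,j}\,e^{(n_\alpha+r-j)t/\kappa_\alpha}&\text{if }\kappa_\alpha>0,\\[2pt]
e^{r\alpha}\sum_{j\geq 0} g_{-\alpha,j}\,e^{(n_\alpha-r-j)t/|\kappa_\alpha|}&\text{if }\kappa_\alpha<0.
\end{cases}$$
For isotropic $\alpha$ put $b_\beta:=(\beta,\alpha)/\kappa$. Then
$$\frac{G_\alpha}{D}=e^{r\alpha}\prod_{\beta:\ b_\beta>0}\Bigl(e^{b_\beta t/2}\,\frac{1-e^{-b_\beta t}e^{-\beta}}{1-e^{-\beta}}\Bigr)^{\sigma(\beta)}.$$
Each eigenspace of $[e_\alpha,e_{-\alpha}]$ in $\dg$ is stable under $e_{\pm\alpha}$, so $[e_\alpha,e_{-\alpha}]$ has supertrace zero on it. Thus $\sum_{b_\beta>0}\sigma(\beta)b_\beta=0$, and only exponentials $e^{bt}$ with $b\le0$ occur in $G_\alpha/D$.

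All these expansions converge locally uniformly, and their exponents form a discrete subset of $\RR$ which is bounded above. So their coefficients are unique. Comparing the coefficients of $e^{st}$ in~(\ref{twist}) gives the formula for $\psi_{r,2\kappa rs}$. Taking the coefficient of $e^{st}$ in~(\ref{heat}) for each $G_\alpha$ with $\kappa_\alpha<0$ gives~(\ref{Feigen}). Finally, a term of~(\ref{Frs}) vanishes unless $r+s|\kappa_\alpha|\le n_\alpha$.
\end{proof}

\subsection{More notation}
For $\nu\in\fh$ set
$$E_\nu(x,\tau):=\exp\Bigl(\kappa(\nu,x)-\frac{\kappa(\nu,\nu)}2\,\tau\Bigr)D(x-\tau\nu).$$
Then $E_0=D$, and a direct substitution gives
\begin{equation}\label{SE}
S_\kappa E_\nu=\eta_\theta E_{\theta+s_\theta\nu}.
\end{equation}
Put $r(\alpha,s):=s\kappa_\alpha-n_\alpha$. Let $I$ be the set of pairs $(\alpha,s)$, with $\alpha$ a non-isotropic root and $s\in\ZZ_{\ge1}$, such that $\kappa_\alpha>0$ and $r(\alpha,s)\in\ZZ$.

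\begin{cor}\label{closed}
The function $\Psi$ extends meromorphically to $X$, and
\begin{equation}\label{Psi}
\Psi=E_0-\sum_{(\alpha,s)\in I}\sigma(\alpha)\eta_\alpha E_{s\alpha^\vee}+DP\qquad\text{for some }P\in\cA[q,q^{-1}].
\end{equation}
On any compact subset of $X$, all but finitely many terms of the series become holomorphic after multiplication by $\prod_{\gamma\in\dD}(1-e^\gamma)$, and their sum then converges absolutely and uniformly.

If all $F_{r,s}$ vanish and $r(\alpha,s)\ge1$ for all $(\alpha,s)\in I$, then $P=0$.
\end{cor}
\begin{proof}
Substitute Proposition~\ref{coef} into~(\ref{Phi}). For $x$ near a generic point, $g_{\alpha,j}$ grows at most exponentially in $j$. So for small $|q|$ we may sum over $r$ first.

Fix $s\geq 1$ and $\alpha$ with $\kappa_\alpha>0$, and let $y:=q^se^\alpha$. The contribution of $(\alpha,s)$ to $\Phi$ is
$$\sigma(\alpha)\sum_{r\ge1}y^rg_{\alpha,\,r-r(\alpha,s)}.$$
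It is zero unless $(\alpha,s)\in I$. If $(\alpha,s)\in I$ and $r(\alpha,s)\ge1$, it equals $\sigma(\alpha)y^{r(\alpha,s)}g_\alpha(y)$. For the finitely many pairs in $I$ with $r(\alpha,s)\le0$, it differs from this expression by an element of $\cA[q,q^{-1}]$. These differences and the finite sum $\sum q^{rs}F_{r,s}$ account for $P$.

Now apply~(\ref{shift}) with $z=s\tau-(\alpha,x)$. Then $e^{-z}=y$ and $x+z\alpha^\vee=s_\alpha(x-\tau s\alpha^\vee)$, so
\begin{equation}\label{term}
D\,y^{r(\alpha,s)}g_\alpha(y)=e^{-s\kappa_\alpha z}D(x+z\alpha^\vee)=\eta_\alpha E_{s\alpha^\vee}.
\end{equation}
This proves~(\ref{Psi}) on an open subset of $U_0$. The convergence claim is read off from the left side of~(\ref{term}): on a compact set, $y$ tends to zero uniformly and geometrically as $s\to\infty$. So the right side of~(\ref{Psi}) is meromorphic on $X$, and it agrees with $\Psi$ on the connected set $U_0$.
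\end{proof}

We write $\widetilde\chi:=\Psi/(D\Pi)$ for the meromorphic continuation of $\chi$ to $X$. By~(\ref{skew}),
\begin{equation}\label{equiv}
S_k\widetilde\chi=\widetilde\chi\quad\Longleftrightarrow\quad S_\kappa\Psi=-\Psi .
\end{equation}

\section{Proof of Theorem~\ref{thmA}}\label{sectA}

In this section $\dD_\kappa=\{\pm\theta\}$. Thus $\kappa>0$ and $\dg$ occurs in the table of the Introduction. The argument is given in~\ref{reduction}--\ref{finish}. It uses the vanishing of $F_{r,s}$, which is proved in~\ref{vanish}.

\subsection{Reduction to unitary type}\label{reduction}
Let $\dg=D(2|1,a)$ with $a\notin\QQ$. The lattice $\dQ$, the series $D,\Pi,\psi_r$, the number $\kappa=k$ and the action of $S_k$ on monomials do not depend on $a$. On $\QQ\dQ$ the form is $(\,,)_1+\frac1{1+a}(\,,)_2$, for two rational forms independent of $a$. So the condition $(\mu,\mu)-(\drho,\drho)=2\kappa rs$ in~(\ref{GKsum}) selects the same terms for all $a\notin\QQ$. Hence $\chi$ is the same for all such $a$, and by Proposition~\ref{crit} we may take $a=\sqrt2$.

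We may therefore assume that the form is real on $\dQ$ and that all roots in
$$\dD^\natural:=\dD_{\bar0}\setminus\{\pm\theta\}$$
have negative square length. For the superalgebras in question, $\dD^\natural$ is orthogonal to $\theta$, and $(\beta,\theta)=\pm1$ for every odd root $\beta$. The only possible non-isotropic odd roots are $\pm\theta/2$. We will show in~\ref{vanish} that
\begin{equation}\label{F=0}
F_{r,s}=0\quad\text{for all }r,s\ge1.
\end{equation}

\subsection{The function $\Psi$}
The roots with $\kappa_\alpha>0$ are $\pm\theta$ and, possibly, $\pm\theta/2$. For $s\ge1$ the numbers
$$r(\pm\theta,s)=(s-1)\kappa+k+1,\qquad r(\pm\tfrac\theta2,s)=2\bigl((2s-1)\kappa+k+1\bigr)$$
are positive. With~(\ref{F=0}), this gives $P=0$ in~(\ref{Psi}).

Recall that $\kappa=k+1+n_\theta$, and use~(\ref{signs}). If $\theta/2\notin\dD$, then $\kappa\in\ZZ$ and $I$ consists of all pairs $(\pm\theta,s)$. If $\theta/2\in\dD$, then $\kappa\in\frac12+\ZZ$, and $I$ consists of the pairs $(\pm\theta,s)$ with odd $s$ and of all pairs $(\pm\frac\theta2,s)$. In both cases
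\begin{equation}\label{Psitheta}
\Psi=\sum_{s\in\ZZ}(-\eta_\theta)^sE_{s\theta}.
\end{equation}
By~(\ref{SE}), $S_\kappa E_{s\theta}=\eta_\theta E_{(1-s)\theta}$. Hence $S_\kappa\Psi=-\Psi$, that is, $S_k\widetilde\chi=\widetilde\chi$.

\subsection{End of the proof}\label{finish}
It remains to pass from the function $\widetilde\chi$ to the series $\chi$. Consider the convex domain
$$U':=\{(x,\tau)\in X\mid |q^ne^\alpha|<1\text{ for all }n\ge1,\ \alpha\in\dD\text{ with }(n,\alpha)\ne(1,\theta)\},$$
which contains $U_0$. We claim that $\widetilde\chi=(1-\Phi)/\Pi$ is holomorphic on $U'$.

By~(\ref{term}), the poles of $\Phi$ lie on $e^\theta=1$ and on the hypersurfaces $q^ne^\beta=1$ with $n\ge1$ and $\beta$ odd. The latter do not meet $U'$. Every component of $e^\theta=1$ meets $U_0$, where $\Phi$ is holomorphic, so it is not a pole. Thus $\Phi$ is holomorphic on $U'$.

The only singularity of $\Pi^{-1}$ on $U'$ is a simple pole along $qe^\theta=1$. The map $(x,\tau)\mapsto(s_\theta x+\tau\theta,\tau)$ is a reflection with mirror $(\theta,x)=\tau$, and the exponential factor in $S_k$ equals $1$ on this mirror. So an $S_k$-invariant function cannot have a simple pole there. The other components of $qe^\theta=1$ are translates of the mirror by $\tau\mapsto\tau+2\pi ij$, $j\in\ZZ$, and these translations preserve $\widetilde\chi$. The claim follows.

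The series $\chi$ is a Laurent series in $q$ and the $e^\alpha$ with $\alpha$ simple, and $U'$ is the preimage of a connected Reinhardt domain in these variables. Therefore $\chi$ converges absolutely to $\widetilde\chi$ on all of $U'$. Then $S_k\chi$ converges absolutely to $S_k\widetilde\chi=\widetilde\chi$ on the mirror image of $U'$. The two domains overlap, since by~(\ref{minimal}) $U'$ contains the points $(\tau\theta/2,\tau)$ of the mirror. By uniqueness of Laurent expansions, $S_k\chi=\chi$. Proposition~\ref{crit} now shows that $V^k$ has length two.

\subsection{Proof of~(\ref{F=0})}\label{vanish}
Suppose that $F:=F_{r,s}\ne0$. The sum~(\ref{Frs}) runs over $\dD^\natural$, so this set is non-empty. We have $wg_{\alpha,j}=g_{w\alpha,j}$ for $w$ in the Weyl group of $\dg$ and for $w=-1$. Hence $F$ is invariant under these maps.

Let $D^\natural$ be the Weyl denominator of $\dD^\natural$. Each $D^\natural e^{r\alpha}g_{-\alpha,j}$ with $\alpha\in\dD^\natural$ is a finite sum of exponentials. So $D^\natural F$ is such a sum, and it is skew-invariant under the Weyl group of $\dD^\natural$. It is therefore divisible by $D^\natural$, that is, $F\in\CC[\dQ]$.

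Take a generic $\xi\in\fh$ on which all roots are real. It defines positive systems in $\dD$ and $\dD^\natural$, with Weyl vectors $\rho_\xi$ and $\rho^\natural$. Let $\lambda$ be the exponent of $F$ for which $(\lambda,\xi)$ is largest. By invariance of $F$, it is dominant for $\dD^\natural$. When $D$ and $DF$ are expanded in the chamber of $\xi$, their leading exponents are $\rho_\xi$ and $\lambda+\rho_\xi$. So~(\ref{eigen}) and~(\ref{Feigen}) give
\begin{equation}\label{positive}
(\lambda+2\rho_\xi,\lambda)=2\kappa rs>0 .
\end{equation}
We will bound the exponents of $F$ and choose $\xi$ so as to contradict~(\ref{positive}).

\subsubsection{Cases $\spo(2|m)$ with $m\ge3$, $D(2|1,a)$, $G(3)$, $F(4)$}
Call $(\mu,\theta)$ the degree of $e^\mu$. Fix $\alpha\in\dD^\natural$ and let $j:=n_\alpha-r-s|\kappa_\alpha|$. The only factors of $D^\natural e^{r\alpha}g_{-\alpha}(y)$ which affect the degree are
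\begin{equation}\label{oddfactors}
\frac{1-e^{-\beta}}{1-y^{|(\beta,\alpha^\vee)|}e^{-\beta}},\qquad\beta\in B_{-\alpha}\text{ odd}.
\end{equation}
In the coefficient of $y^j$, the denominators contribute degree at most $j$. The numerators contribute at most the number of odd $\beta\in B_{-\alpha}$ with $(\beta,\theta)=-1$. Since $s_\theta$ preserves $B_{-\alpha}$, this is half the number of odd roots in $B_{-\alpha}$. It is thus at most $n^\natural_\alpha-n_\alpha$, where $n_\alpha^\natural$ is the contribution of the even roots to $n_\alpha$. So all degrees are at most
$$j+n_\alpha^\natural-n_\alpha<n_\alpha^\natural .$$

Now $n_\alpha^\natural$ is the height of the dominant coroot conjugate to $\alpha^\vee$. Hence $n_\alpha^\natural\le h^\natural-1$, where $h^\natural$ is the Coxeter number of the component of $\dD^\natural$ containing $\alpha$. The table
$$\begin{array}{|c||c|c|c|c|}
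\hline
\dg&\spo(2|m)&D(2|1,a)&G(3)&F(4)\\
\hline
\dD^\natural&\fso_m&A_1\times A_1&G_2&B_3\\
h^\natural-1&\le m-2&1&5&5\\
2-2\hv&m-2&2&5&6\\
\hline
\end{array}$$
shows that the top degree $d$ of $F$ satisfies $d\le2-2\hv$. Also $d\ge0$, because $F$ is $s_\theta$-invariant.

Choose $\xi$ close to $\theta$. Then the positive odd roots are those with $(\beta,\theta)=1$. This set is stable under $\beta\mapsto\theta-\beta$, so $\rho_\xi=\frac{\hv-1}{2}\theta+\rho^\natural$. Moreover, $\lambda=\frac d2\theta+\lambda'$ with $\lambda'\in\RR\dD^\natural$ dominant. The form is negative definite on $\RR\dD^\natural$, whence
$$(\lambda+2\rho_\xi,\lambda)=\frac d2\,(d+2\hv-2)+(\lambda'+2\rho^\natural,\lambda')\le0 .$$
This contradicts~(\ref{positive}).

\subsubsection{Cases $\fsl(2|m)$ with $m\ge3$, and $\psl(2|2)$ (where $m=2$)}
Use the standard orthogonal basis $\varepsilon_1,\varepsilon_2,\delta_1,\dots,\delta_m$, with $(\varepsilon_i,\varepsilon_i)=1$, $(\delta_i,\delta_i)=-1$ and $\theta=\varepsilon_1-\varepsilon_2$. Write an exponent of $F$ as
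$$d_1\varepsilon_1+d_2\varepsilon_2+\lambda',\qquad\lambda'=\sum b_i\delta_i,\qquad\sum b_i=-d_1-d_2 .$$
For $\alpha=\delta_u-\delta_v$ we have $n_\alpha=m-3$, so only indices $j\le m-4$ occur in~(\ref{Frs}). The odd roots in $B_{-\alpha}$ are $\delta_v-\varepsilon_i$ and $\varepsilon_i-\delta_u$ for $i=1,2$. So the factors~(\ref{oddfactors}) give $|d_i|\le j+1$, and all exponents of $F$ satisfy
$$|d_1|,\ |d_2|\le m-3 .$$
The largest value of $d_1$ is non-negative, since $F(-x)=F(x)$. For the leading exponent $\lambda$ we have $(\lambda'+2\rho^\natural,\lambda')\le0$, as in the previous case.

First take $(\varepsilon_1,\xi)\gg-(\varepsilon_2,\xi)\gg\max_i|(\delta_i,\xi)|$. Then $\lambda$ has the largest $d_1$ and, subject to this, the smallest $d_2$. Here $\rho_\xi=\frac{1-m}2\theta+\rho^\natural$, so
$$(\lambda+2\rho_\xi,\lambda)\le d_1(d_1+1-m)+d_2(d_2+m-1).$$
If $d_2\le0$, this contradicts~(\ref{positive}).

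Otherwise, all exponents with the largest $d_1$ have $d_2>0$. In that case take $(\varepsilon_1,\xi)\gg(\varepsilon_2,\xi)\gg\max_i|(\delta_i,\xi)|$. Now
$$\rho_\xi=\frac\theta2-\frac m2(\varepsilon_1+\varepsilon_2)+\sum_i\delta_i+\rho^\natural,$$
and the new leading exponent has $0\le d_1,d_2\le m-3$. Using $\sum b_i=-d_1-d_2$, we find
$$(\lambda+2\rho_\xi,\lambda)\le d_1(d_1+3-m)+d_2(d_2+1-m)\le0,$$
again contradicting~(\ref{positive}). This proves~(\ref{F=0}) and Theorem~\ref{thmA}.\qed

\subsection{Remark}
Since $\cJ^2=0$, we have $\chi=\sch L$. So under the assumptions of Theorem~\ref{thmA}, formula~(\ref{Psitheta}) gives
$$D\Pi\,\sch L=\sum_{s\in\ZZ}(-\eta_\theta)^sE_{s\theta}.$$
This is a character formula of Kac--Wakimoto type; for $\hv\ge0$ compare~\cite{GK2} and \cite[5.4]{GK3}. For $k=0$ and $\dg=\fsl_2$, $\spo(2|1)$ it reduces to the triple and quintuple product identities.

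\section{Proof of Theorem~\ref{thmB}}\label{sectB}

As explained in the Introduction, we may assume that $\kappa\ne0$ and that $\dg$ has positive defect. Then the isotropic roots span $\RR\dD$, as the list of root systems shows. Let $\dD_\kappa\ne\{\pm\theta\}$. For $D(2|1,a)$ this forces $a\in\QQ$, so the form is rational on $\dQ$ and Section~\ref{sumsect} applies. Thus $\dD_\kappa$ consists of the even roots whose square length has the sign of $\kappa$. The form is definite on $\fa:=\RR\dD_\kappa$.

We first show that length two forces $\Psi+S_\kappa\Psi=0$. We then find a pole of $\Psi+S_\kappa\Psi$.

\begin{lem}\label{necessary}
If $V^k$ has length two, then $\Psi+S_\kappa\Psi=0$.
\end{lem}
\begin{proof}
By Proposition~\ref{crit}, $\chi=\sch L$ is an $S_k$-invariant series. It converges absolutely on $U$, hence on the mirror image of $U$, hence on the convex hull of these two domains. This hull is open, connected and stable under the reflection. The sum of the series is holomorphic and $S_k$-invariant on it, and agrees with $\widetilde\chi$ on $U_0$. So $S_k\widetilde\chi=\widetilde\chi$, and~(\ref{equiv}) applies.
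\end{proof}

\subsection{The sets $\cN$ and $\cM$}
Put
$$\cN:=\bigcup_{\alpha\in\dD_\kappa}\ZZ\alpha^\vee\subset\fa,\qquad\cM:=\cN\cup(\theta+\cN).$$
The set $\cN$ is $s_\theta$-stable and lies on finitely many lines through $0$. In particular,
\begin{equation}\label{lines}
\text{a line which avoids $0$ meets $\cN$ in a finite set.}
\end{equation}

Formula~(\ref{Psi}) has the form $\Psi=\sum_{\nu\in\cN}u_\nu E_\nu+DP$. We set $u_\nu:=0$ for $\nu\notin\cN$. For $\alpha\in\dD_\kappa$,
\begin{equation}\label{u=1}
u_{s\alpha^\vee}=1\quad\text{if }s\in2\ZZ_{>0}\text{ and }s\kappa_\alpha\in\ZZ .
\end{equation}
Indeed, by~(\ref{signs}) exactly one pair in $I$ contributes, and it contributes $1$. This pair is $(\alpha,s)$ if $\alpha/2\notin\dD$, and $(\frac\alpha2,\frac s2)$ otherwise. Since $\kappa_\alpha\in\QQ$, there are infinitely many $s$ as in~(\ref{u=1}).

By~(\ref{SE}),
\begin{equation}\label{defect}
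\Psi+S_\kappa\Psi=\sum_{\mu\in\cM}b_\mu E_\mu+DP+S_\kappa(DP),\qquad b_\mu:=u_\mu+\eta_\theta u_{\theta+s_\theta\mu}.
\end{equation}

\begin{lem}\label{choice}
There exist an isotropic root $\beta$ and $\nu\in\cN$ such that
\begin{enumerate}
\item[(i)] $b_\nu\ne0$;
\item[(ii)] $(\beta,\nu)\notin\{0,(\beta,\theta)\}$;
\item[(iii)] $\cM\cap(\nu+\CC\beta)=\{\nu\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Below we choose $\alpha\in\dD_\kappa\setminus\{\pm\theta\}$ and an isotropic root $\beta$ with $(\alpha,\beta)\ne0$. We then take $\nu=s\alpha^\vee$, with $s$ large and as in~(\ref{u=1}). Property (ii) is clear. The line $\theta+\RR s_\theta\alpha$ avoids $0$, so by~(\ref{lines}) we have $\theta+s_\theta\nu\notin\cN$ for large $s$. Hence $b_\nu=1$, which is (i). It remains to make the choice so that (iii) holds. Note that $\fa\cap\CC\beta=0$, because the form is definite on $\fa$.

Let $\kappa>0$. Then $\theta\in\dD_\kappa$, so $\cM\subset\fa$ and (iii) is automatic. A root $\alpha\in\dD_\kappa\setminus\{\pm\theta\}$ exists by assumption. A suitable $\beta$ exists because the isotropic roots span $\RR\dD$.

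Let $\kappa<0$. Then $\hv<0$, and the possibilities are as follows:
$$\begin{array}{|l|l|}
\hline
\dg&\dD_\kappa\\
\hline\hline
\fsl(m|n),\ n>m\ge2&A_{n-1}\\
\osp(m|2n),\ 2n+2>m\ge4&C_n\\
\spo(2n|m),\ m>2n+2\geq 4&\fso_m\\
G(3),\ F(4)\text{ of unitary type}&G_2,\ B_3\\
\hline
\end{array}$$
In each case $\dD_\kappa$ is irreducible, of rank at least two, and orthogonal to $\theta$. Choose an isotropic root $\beta$ whose orthogonal projection $\beta'$ to $\fa$ is non-zero. By irreducibility, some $\alpha\in\dD_\kappa$ is neither orthogonal nor proportional to $\beta'$.

Suppose that $\mu=\nu+z\beta\in\cM$ with $z\ne0$. Then $\mu\notin\fa$, so $\mu=\theta+\mu'$ with $\mu'\in\cN$. Pairing with $\theta$ gives $z(\beta,\theta)=2$, so $z$ is real and independent of $s$. Projecting to $\fa$ gives $s\alpha^\vee+z\beta'=\mu'\in\cN$. The line $\RR\alpha+z\beta'$ avoids $0$, so by~(\ref{lines}) this is impossible for large $s$. Thus (iii) holds.
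\end{proof}

\subsection{End of the proof}
Suppose that $V^k$ has length two. By Lemma~\ref{necessary}, the function~(\ref{defect}) is zero. Take $\beta$ and $\nu$ from Lemma~\ref{choice}, and consider the hyperplane
$$H:=\{(x,\tau)\in X\mid(\beta,x)=\tau(\beta,\nu)\}=\{(\xi+\tau\nu,\tau)\mid\xi\in\beta^\perp,\ \Ree\tau>0\}.$$

The poles of $DP$ and $S_\kappa(DP)$ lie on the hyperplanes
$$(\gamma,x)\in2\pi i\ZZ\quad\text{or}\quad(\gamma,x)-\tau(\gamma,\theta)\in2\pi i\ZZ,\qquad\gamma\in\dD.$$
By Corollary~\ref{closed}, the same holds locally for the series in~(\ref{defect}), once finitely many terms are removed. By (ii), $H$ is none of these hyperplanes.

A single term $E_\mu$ has a pole along $H$ exactly when $(\beta,\mu)=(\beta,\nu)$, and this pole is simple. The set $\cM'$ of such $\mu\in\cM$ is finite, by (ii) and because $\cM$ lies on finitely many lines through $0$ or $\theta$. Hence the finite sum $\sum_{\mu\in\cM'}b_\mu E_\mu$ has zero residue along $H$. With $D_\beta:=(e^{\beta/2}-e^{-\beta/2})D$, this says that
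$$\sum_{\mu\in\cM'}b_\mu\exp\Bigl(\kappa(\mu,\xi+\tau\nu)-\frac{\kappa(\mu,\mu)}2\tau\Bigr)D_\beta\bigl(\xi+\tau(\nu-\mu)\bigr)=0$$
as a meromorphic function of $\xi\in\beta^\perp$ and $\tau$.

The only roots proportional to $\beta$ are $\pm\beta$, so $D_\beta$ is holomorphic and non-zero at a generic point $\xi\in\beta^\perp$. Letting $\tau\to0$ and dividing by $D_\beta(\xi)$, we obtain
$$\sum_{\mu\in\cM'}b_\mu e^{\kappa(\mu,\xi)}=0\qquad\text{for all }\xi\in\beta^\perp .$$
By (iii), the character $e^{\kappa\nu}$ of the group $\beta^\perp$ differs from all the other characters in this sum. Linear independence of characters gives $b_\nu=0$, contrary to (i).

Hence the length of $V^k$ is not two. It is not one either, since $\cJ^1\ne0$.\qed

\end{document}
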